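\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\X}{\mathbf X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cnd}[2]{\ensuremath{(\mathrm{#1}_{#2})}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Kummer and gamma laws through one independence]{Kummer and gamma laws through one independence and constant regressions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Piliszek and Weso\l owski attached to every root $r$ of a tree a bijection $\Phi_r$ of $(0,\infty)^p$, and characterized the tree-Kummer law of a random vector $\X$ by mutual independence of the components of $\Phi_r(\X)$ for all leaves $r$. We show that mutual independence is needed for one root only: at each remaining leaf it can be replaced by the constancy of a single regression. If the regression is constant at all the other vertices, it is even enough that one component of one vector $\Phi_r(\X)$, the component of the root, is independent of the rest. Both statements hold unless the tree is a star centered at $r$, and in that case both are false. More generally, we determine exactly which combinations of these three kinds of conditions characterize the tree-Kummer law. No density is assumed. The proof also gives a characterization, through two independences, in which the tree is replaced by any connected graph.
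\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Many distributions can be recognized from the fact that a certain transformation maps independent random variables to independent ones. The best known example for positive variables is the theorem of Lukacs \cite{Lu55} on the Gamma law. Another is the Matsumoto--Yor (MY) property of the generalized inverse Gaussian and Gamma laws. Massam and Weso\l owski \cite{MW04} gave the MY property a multivariate form, with one transformation for each root of a tree, and proved that independence for the roots which are leaves characterizes the distribution.

Hamza and Vallois \cite{HV16} found that if $A$ and $B$ are independent, with suitably matched Kummer and Gamma laws, then
\begin{equation}\label{UW}
U=\frac{B}{1+A}\qquad\mbox{and}\qquad W=A(1+U)
\end{equation}
are independent too. Piliszek and Weso\l owski \cite{PW16} carried this property over to trees. They introduced the tree-Kummer distribution and maps $\Phi_r$ indexed by the vertices. Their Theorem~4 says that a random vector $\X$ with a positive and continuously differentiable density is tree-Kummer if $\Phi_r(\X)$ has independent components for every leaf $r$.

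The same authors removed the assumption on the density in \cite[Section 2]{PW18}, both for two variables and for trees. As far as we know, this is the strongest characterization of the tree-Kummer law to date. It is the form recalled by Gyotoku, Sasada and Weso\l owski \cite{GSW26}, who prove an analogue for tree beta laws, again under mutual independence for all leaves. For two variables, \cite{PW18} also replaces the independence of $U$ and $W$ by a pair of regression conditions, such as constancy of $\E(W|U)$ and $\E(W^{-1}|U)$. A different extension of the bivariate result is given in \cite{KW25}.

The present paper asks how much independence the characterization on trees really requires. Write $X_{v,(v)}$ for the component of $\Phi_v(\X)$ at the root $v$, and $\X_{-v}$ for $\X$ with the $v$th coordinate deleted. At each vertex one can impose any of the following conditions:
\begin{itemize}
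\item[\cnd{M}{v}] the components of $\Phi_v(\X)$ are mutually independent;
\item[\cnd{I}{v}] $X_{v,(v)}$ is independent of $\X_{-v}$;
\item[\cnd{R}{v}] $X_{v,(v)}$ is integrable and $\E(X_{v,(v)}|\X_{-v})$ is constant.
\end{itemize}
The first implies the second, and, apart from integrability, the second implies the third. The results of \cite{PW16,PW18} assume \cnd{M}{\ell} at all leaves $\ell$. We prove that if $r$ is not adjacent to all the other vertices, then either of the following hypotheses suffices:
\begin{itemize}
\item \cnd{M}{r}, together with \cnd{R}{\ell} at the leaves $\ell\ne r$;
\item \cnd{I}{r}, together with \cnd{R}{v} at the vertices $v\ne r$.
\end{itemize}
These hypotheses are minimal. In fact our main result, Theorem~\ref{main}, is a necessary and sufficient condition for an arbitrary collection of conditions of the three types to characterize the tree-Kummer law.

For two variables a single regression is not enough, so the result is of a multivariate nature. In this respect it resembles the theorem of Kagan, Linnik and Rao \cite{KLR65}, where one constant regression characterizes the normal law as soon as the sample has three elements; see \cite{KR68} for the Gamma law.

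In Section~\ref{sec:2} we prove that, for independent $A$ and $B$ with $\E(W|U)$ equal to a given constant, the law of either variable determines the law of the other. Section~\ref{sec:3} recalls the tree setting and gives a characterization through two independences, valid for a wide class of multi-affine polynomials. The main theorem is stated and proved in Section~\ref{sec:4}, and Section~\ref{sec:5} lists some questions which remain open.

\section{Kummer and gamma laws and a constant regression}\label{sec:2}

For $\alpha,\gamma>0$ and $\beta\in\R$, the Kummer law $\mathcal K(\alpha,\beta,\gamma)$ and the Gamma law $\mathcal G(\alpha,\gamma)$ have densities on $(0,\infty)$ proportional to
$$
x^{\alpha-1}(1+x)^{-\alpha-\beta}e^{-\gamma x}\qquad\mbox{and}\qquad x^{\alpha-1}e^{-\gamma x},
$$
respectively. A random variable or vector is \emph{degenerate} if it is almost surely constant. Throughout, $A$ and $B$ denote positive random variables, and $U$, $W$ are given by \eqref{UW}. We will use the following known result; part (i) is from \cite{HV16} and part (ii) is from \cite[Section 2]{PW18}.

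\begin{theorem}\label{known}
Let $A$ and $B$ be independent.
\begin{itemize}
\item[(i)] If $A\sim\mathcal K(a,b-a,c)$ and $B\sim\mathcal G(b,c)$ with $a,b,c>0$, then $U$ and $W$ are independent, $U\sim\mathcal K(b,a-b,c)$ and $W\sim\mathcal G(a,c)$.
\item[(ii)] If $A$ and $B$ are non-degenerate and $U$ and $W$ are independent, then $A$ and $B$ have the laws in {\rm(i)} for some $a,b,c>0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{degen}
Suppose that $U$ and $W$ are independent and one of $A$, $B$ is degenerate. Since $W=A(1+U)=(B/U-1)(1+U)$, the variable $W$ is then a strictly monotone function of $U$. Hence $U$ and $W$ are degenerate, and so are $A$ and $B$.
\end{remark}

Let $m>0$. We call a pair $(\nu,\mu)$ of probability measures on $(0,\infty)$ an \emph{$m$-pair} if $\E(W|U)=m$ when $(A,B)\sim\nu\otimes\mu$. The laws in Theorem~\ref{known}(i) form an $a/c$-pair, but there are other $m$-pairs, as we will see in Section~\ref{sec:4.2}. Nevertheless, the following uniqueness holds.

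\begin{theorem}\label{unique}
Let $(\nu_1,\mu_1)$ and $(\nu_2,\mu_2)$ be $m$-pairs with the same $m$. Then $\nu_1=\nu_2$ if and only if $\mu_1=\mu_2$.
\end{theorem}

\begin{proof}
We begin with a recurrence for moments which appears in the proof of Theorem~2.1 of \cite{PW18}. Let $(A,B)\sim\nu\otimes\mu$ for an $m$-pair $(\nu,\mu)$, and put
$$
b_n=\E B^n,\qquad L(s)=\E(1+A)^{-s}.
$$
Note that $\E A\le\E W=m$. For $n\ge0$ we have $\E\, WU^n=m\,\E U^n$ in $[0,\infty]$, that is,
\begin{equation}\label{mom}
b_n\,\E\frac{A}{(1+A)^n}+b_{n+1}\,\E\frac{A}{(1+A)^{n+1}}=m\,b_n\,\E\frac1{(1+A)^n}.
\end{equation}
By induction all the $b_n$ are finite. With $h_n=b_{n+1}/b_n$, Eq.~\eqref{mom} reads
\begin{equation}\label{rec}
L(n-1)-L(n)+h_n\{L(n)-L(n+1)\}=mL(n),\qquad n\ge0.
\end{equation}

\emph{The law $\nu$ determines $\mu$.} The function $L$ is strictly decreasing, so \eqref{rec} expresses $h_n$, and hence all the $b_n$, through $\nu$ and $m$. It also gives
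$$
\frac1{h_n}\ge\frac1m\left\{1-\frac{L(n+1)}{L(n)}\right\}.
$$
As $A>0$, the product $\prod_{n<N}L(n+1)/L(n)=L(N)$ tends to $0$. Therefore $\sum_n1/h_n=\infty$. By the Cauchy--Schwarz inequality $h_n$ is nondecreasing, so $b_n=h_0\cdots h_{n-1}\le h_{n-1}^n$. It follows that $\sum_n b_n^{-1/n}=\infty$, and then also $\sum_n b_n^{-1/(2n)}=\infty$. This is Carleman's condition, under which a law on $[0,\infty)$ is determined by its moments \cite[Chapter 4]{Sc17}.

\emph{The law $\mu$ determines $\nu$.} Let $\mu_1=\mu_2$. The functions $L_1$ and $L_2$ associated with $\nu_1$ and $\nu_2$ then satisfy the same recurrence
$$
L(n-1)=(m+1-h_n)L(n)+h_nL(n+1).
$$
Define
$$
D(s)=L_1(s)L_2(s+1)-L_1(s+1)L_2(s).
$$
This function is bounded and continuous for $\operatorname{Re}s\ge0$, holomorphic for $\operatorname{Re}s>0$, and real on $[0,\infty)$. The recurrence yields
$$
D(n-1)=-h_nD(n),\qquad n\ge1.
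$$
Since $h_n>0$, the function $D$ has a zero $s_n\in[2n,2n+1]$ for every $n\ge1$. The zeros of a bounded holomorphic function on the right half-plane, which does not vanish identically, satisfy the Blaschke condition $\sum\operatorname{Re}s/(1+|s|^2)<\infty$; see \cite[Chapter 15]{Ru87}, where this fact is used in the same way to prove the M\"untz--Sz\'asz theorem. The points $s_n$ violate this condition, so $D\equiv0$. As $L_1(0)=L_2(0)=1$, we get $L_1(n)=L_2(n)$ for all $n\ge0$. These are the moments of the bounded variable $1/(1+A)$, and thus $\nu_1=\nu_2$.
\end{proof}

Applied conditionally, Theorem~\ref{unique} turns a regression into an independence. This is the mechanism behind the main result.

\begin{corollary}\label{upgrade}
Let $Z$ be a random vector such that $\E(W|U,Z)=m$ for a constant $m<\infty$. If $A$ is independent of $(B,Z)$, or if $B$ is independent of $(A,Z)$, then $A$, $B$ and $Z$ are mutually independent.
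\end{corollary}

\begin{proof}
Let $A\sim\nu$ be independent of $(B,Z)$, and let $B\sim\mu$. Then $(\nu,\mu)$ is an $m$-pair. Given $Z=z$, the law of $(A,B)$ is $\nu\otimes\mu_z$, where $\mu_z$ is the conditional law of $B$. Almost surely,
$$
\E(W|Z)=m\qquad\mbox{and}\qquad \E\{(W-m)\mathbf 1_{\{U\le t\}}|Z\}=0\quad\mbox{for all rational }t.
$$
Hence $(\nu,\mu_z)$ is an $m$-pair for almost every $z$. By Theorem~\ref{unique}, $\mu_z=\mu$ for these $z$, so $B$ is independent of $Z$. The second case follows in the same way from the other implication in Theorem~\ref{unique}.
\end{proof}

\section{Tree-Kummer distribution and multi-affine polynomials}\label{sec:3}

\subsection{Trees and transformations}\label{sec:3.1}

We keep the notation of \cite{PW16}. Let $T=(V,E)$ be a tree with $p\ge2$ vertices. Fix positive numbers $c_i$, $i\in V$, and $c_{i,j}=c_{j,i}$, $\{i,j\}\in E$, and collect them in a matrix $\mathbf C$. Let $T_r$ be the tree directed away from the root $r$, and let $\mathfrak C_r(i)$ and $\mathfrak p_r(i)$ be the set of children and the parent of $i$ in $T_r$. The bijection $\Phi_r(\mathbf x)=(x_{i,(r)},\,i\in V)$ of $(0,\infty)^p$ is defined recursively by
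\begin{equation}\label{Phi}
x_{i,(r)}=x_i\prod_{j\in\mathfrak C_r(i)}\left(1+\frac{c_{i,j}}{c_i}\,x_{j,(r)}\right).
\end{equation}
By Proposition~1 of \cite{PW16}, for every $r\in V$,
\begin{equation}\label{HT}
\sum_{i\in V}c_ix_{i,(r)}=H_T(\mathbf x):=\sum_{S}\ \prod_{i\in V(S)}\frac{x_i}{c_i^{\deg_S(i)-1}}\prod_{\{j,k\}\in E(S)}c_{j,k},
\end{equation}
where $S$ runs over the nonempty connected subgraphs of $T$. For $\mathbf a\in(0,\infty)^p$ and $c>0$, the tree-Kummer law $\mathrm{TK}(\mathbf a,c\mathbf C)$ has density proportional to
$$
e^{-cH_T(\mathbf x)}\prod_{i\in V}x_i^{a_i-1},\qquad \mathbf x\in(0,\infty)^p.
$$
If $\X$ has this law, then by Theorem~2 of \cite{PW16} and the remark following it, for each $r$ the components of $\Phi_r(\X)$ are independent, with $X_{r,(r)}\sim\mathcal G(a_r,cc_r)$ and
\begin{equation}\label{laws}
\frac{c_{u,v}}{c_u}X_{v,(r)}\sim\mathcal K\left(a_v,\,a_u-a_v,\,c\,\frac{c_uc_v}{c_{u,v}}\right),\qquad v\ne r,\quad u=\mathfrak p_r(v).
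\end{equation}

Now let $\X$ be any random vector in $(0,\infty)^p$. We record three consequences of \eqref{Phi}. First, the vectors $\X_{-v}$ and $(X_{j,(v)},\,j\ne v)$ are measurable functions of each other. In particular \cnd{M}{v} implies \cnd{I}{v}. Moreover, among the components of $\Phi_v(\mathbf x)$ only $x_{v,(v)}$ involves $x_v$, and it is proportional to $x_v$. Hence, writing $\partial_v=\partial/\partial x_v$, we get from \eqref{HT}
\begin{equation}\label{euler}
c_vx_{v,(v)}=x_v\,\partial_vH_T(\mathbf x).
\end{equation}

Second, if $u$ and $v$ are adjacent, then $T_u$ and $T_v$ differ in the direction of one edge only. Thus
$$
Z:=(X_{j,(u)},\,j\ne u,v)=(X_{j,(v)},\,j\ne u,v),
$$
and the variables
\begin{equation}\label{edge}
A=\frac{c_{u,v}}{c_u}X_{v,(u)},\quad B=\frac{c_{u,v}}{c_v}X_{u,(u)},\quad U=\frac{c_{u,v}}{c_v}X_{u,(v)},\quad W=\frac{c_{u,v}}{c_u}X_{v,(v)}
\end{equation}
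satisfy $B=U(1+A)$ and $W=A(1+U)$, which is \eqref{UW}. This way of moving the root along an edge comes from \cite{PW16}. By the first observation, $(A,Z)$ generates the same $\sigma$-field as $\X_{-u}$, and $(U,Z)$ the same as $\X_{-v}$. Therefore
\begin{equation}\label{dict}
\begin{aligned}
\cnd{I}{u}&\iff B\mbox{ is independent of }(A,Z),\\
\cnd{R}{v}&\iff \E(W|U,Z)\mbox{ is a finite constant}.
\end{aligned}
\end{equation}

Third, let $\pi$ be the set of vertices on the path from $r$ to $u$, both ends included. Moving the root along this path, we see that
\begin{equation}\label{path}
\begin{gathered}
X_{j,(u)}=X_{j,(r)}\quad\mbox{for }j\notin\pi,\\
(X_{j,(u)},\,j\in\pi)\mbox{ is a function of }(X_{j,(r)},\,j\in\pi).
\end{gathered}
\end{equation}

\subsection{Characterization through two independences}\label{sec:3.2}

Formula \eqref{euler} allows us to state \cnd{I}{v} and \cnd{R}{v} without reference to a tree. Consider a polynomial
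$$
H(\mathbf x)=\sum_{\emptyset\ne S\subseteq V}\theta_S\prod_{i\in S}x_i,\qquad\mbox{with all }\theta_S\ge0\mbox{ and all }\theta_{\{i\}}>0.
$$
We say that distinct $i,j\in V$ \emph{interact} if $\theta_S>0$ for some $S\supseteq\{i,j\}$. For $H=H_T$ any two vertices interact, since the path between them is a connected subgraph. Put
$$
G_i=X_i\,\partial_iH(\X).
$$
In this subsection \cnd{I}{i} means that $G_i$ is independent of $\X_{-i}$, and \cnd{R}{i} means that $\E(G_i|\X_{-i})$ is a finite constant, which we denote by $m_i$. For $H=H_T$ these are the conditions from Section~\ref{sec:1}.

Let $i$ and $j$ interact, and let $\xi=(X_k,\,k\ne i,j)$. Then
$$
H(\X)=g_0+g_iX_i+g_jX_j+g_{ij}X_iX_j,
$$
where the coefficients are functions of $\xi$ and $g_i,g_j,g_{ij}>0$. With $\kappa=g_{ij}/(g_ig_j)$, the variables
\begin{equation}\label{pair}
A=\frac{g_{ij}}{g_i}X_j,\qquad B=\kappa G_i,\qquad U=\frac{g_{ij}}{g_j}X_i,\qquad W=\kappa G_j
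\end{equation}
satisfy \eqref{UW}. Under the conditional law given $\xi=z$, for almost every $z$, the following is true. If \cnd{I}{i} holds, then $A$ and $B$ are independent, and $B/\kappa(z)$ has the unconditional law of $G_i$. If \cnd{I}{j} holds, then $U$ and $W$ are independent, and $W/\kappa(z)$ has the unconditional law of $G_j$. If \cnd{R}{j} holds, then $\E(W|U)=\kappa(z)m_j$.

\begin{lemma}\label{two}
If $i$ and $j$ interact and \cnd{I}{i}, \cnd{I}{j} hold, then $G_i$ and $G_j$ are either both degenerate or both Gamma distributed. In particular, \cnd{R}{i} and \cnd{R}{j} hold.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{known} and Remark~\ref{degen} to the variables \eqref{pair} under the conditional law given $\xi=z$, for one $z$ outside the exceptional null set.
\end{proof}

\begin{theorem}\label{poly}
Assume that the graph on $V$ formed by the interacting pairs is connected. Let $\X$ be a non-degenerate random vector in $(0,\infty)^p$. Suppose that \cnd{I}{k} and \cnd{I}{l} hold for one interacting pair $k,l$, and that \cnd{R}{j} holds for all $j\ne k,l$. Then there exist $\mathbf a\in(0,\infty)^p$ and $c>0$ such that $\X$ has a density proportional to $e^{-cH(\mathbf x)}\prod_{i\in V}x_i^{a_i-1}$.
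\end{theorem}

\begin{proof}
By Lemma~\ref{two}, \cnd{R}{j} holds for every $j\in V$, and $G_k$ is degenerate or Gamma distributed.

We first exclude the former case. Suppose that $G_i$ is degenerate and that $j$ interacts with $i$. Then $X_j=(G_i/X_i-g_i)/g_{ij}$ is almost surely a function of $\X_{-j}$. So is $G_j$, and \cnd{R}{j} gives $G_j=m_j$. By connectedness, if $G_k$ is degenerate then all the $G_j$ are. The vector $(G_j,\,j\in V)$ is the gradient of the function $\mathbf t\mapsto H(e^{t_i},\,i\in V)$ at the point $(\ln X_i,\,i\in V)$. This function is strictly convex because all $\theta_{\{i\}}>0$, so its gradient is injective. Hence $\X$ would be degenerate.

Thus $G_k\sim\mathcal G(a_k,c)$ for some $a_k,c>0$. Put $a_j=cm_j$ for $j\ne k$. We claim that for every $i\in V$,
\begin{equation}\label{claim}
G_i\mbox{ is independent of }\X_{-i}\quad\mbox{and}\quad G_i\sim\mathcal G(a_i,c).
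\end{equation}
This is true for $i=k$. Assume \eqref{claim} for some $i$, let $j\ne k$ interact with $i$, and condition on $\xi=z$. In the notation \eqref{pair}, the laws of $A$ and $B$ form a $\kappa m_j$-pair, and $B\sim\mathcal G(a_i,c/\kappa)$. By Theorem~\ref{known}(i), the laws $\mathcal K(a_j,a_i-a_j,c/\kappa)$ and $\mathcal G(a_i,c/\kappa)$ also form a $\kappa m_j$-pair. Theorem~\ref{unique} shows that $A$ has this Kummer law. Consequently $W$ is independent of $U$ and $W\sim\mathcal G(a_j,c/\kappa)$. In other words, the conditional law of $G_j$ given $(X_i,\xi)=\X_{-j}$ is $\mathcal G(a_j,c)$. By connectedness, \eqref{claim} holds for all $i$.

By \eqref{claim}, the conditional law of $X_i$ given $\X_{-i}$ is $\mathcal G(a_i,c\,\partial_iH)$. It remains to see that these conditional laws determine the joint one. The measure
$$
\rho(d\mathbf x)=e^{cH(\mathbf x)}\prod_{j\in V}x_j^{-a_j}\;\Pb(\X\in d\mathbf x)
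$$
is finite on compact subsets of $(0,\infty)^p$. Neither $\partial_iH$ nor $H-x_i\partial_iH$ depends on $x_i$, so $\rho$ is the product of $dx_i/x_i$ and a measure in the remaining variables. Hence $\rho$ is invariant under rescaling of each coordinate. By uniqueness of the Haar measure on the multiplicative group $(0,\infty)^p$, it is a multiple of $\prod_jdx_j/x_j$.
\end{proof}

The converse is immediate, since the density in Theorem~\ref{poly} satisfies \eqref{claim}. These laws belong to the families with Gamma conditionals, for which we refer to \cite{ACS01}. Note that in Theorem~\ref{poly} the form of the conditional laws is a conclusion and not an assumption. The theorem applies, in particular, when the sum in \eqref{HT} is taken over the connected induced subgraphs of an arbitrary connected graph.

\section{Multivariate characterization of Kummer and Gamma laws}\label{sec:4}

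Let $\mathcal M\subseteq\cI\subseteq\cR\subseteq V$. We say that the triple $(\mathcal M,\cI,\cR)$ is \emph{characterizing} if every non-degenerate random vector $\X$ in $(0,\infty)^p$ which satisfies
$$
\cnd{M}{v}\mbox{ for }v\in\mathcal M,\qquad\cnd{I}{v}\mbox{ for }v\in\cI,\qquad\cnd{R}{v}\mbox{ for }v\in\cR\setminus\cI
$$
has the law $\mathrm{TK}(\mathbf a,c\mathbf C)$ for some $\mathbf a\in(0,\infty)^p$ and $c>0$. Up to redundant conditions, every collection of conditions of the three types is of this form.

\begin{theorem}\label{main}
Let $T$ be a tree with $p\ge2$ vertices. The triple $(\mathcal M,\cI,\cR)$ is characterizing if and only if both of the following hold:
\begin{itemize}
\item[(a)] $\cI$ has at least two elements, or $\cI=\{r\}$ and $r$ is not adjacent to all the other vertices;
\item[(b)] $\cR=V$, or $\mathcal M\ne\emptyset$ and $\cR$ contains all the leaves.
\end{itemize}
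\end{theorem}

The characterization in \cite{PW16,PW18} is the case where $\mathcal M=\cI=\cR$ is the set of leaves. The two statements announced in the introduction are the following special cases.

\begin{corollary}\label{cor}
Let $r$ be a vertex which is not adjacent to all the other vertices, for instance any leaf of a tree with $p\ge3$. For a non-degenerate random vector $\X$ in $(0,\infty)^p$ the following are equivalent:
\begin{itemize}
\item[(i)] $\X\sim\mathrm{TK}(\mathbf a,c\mathbf C)$ for some $\mathbf a\in(0,\infty)^p$ and $c>0$;
\item[(ii)] $\Phi_r(\X)$ has independent components, and $\E(X_{\ell,(\ell)}|\X_{-\ell})$ is a finite constant for every leaf $\ell\ne r$;
\item[(iii)] $X_{r,(r)}$ is independent of $\X_{-r}$, and $\E(X_{v,(v)}|\X_{-v})$ is a finite constant for every $v\ne r$.
\end{itemize}
In that case $X_{r,(r)}\sim\mathcal G(a_r,cc_r)$, and the other components of $\Phi_r(\X)$ have the Kummer laws \eqref{laws}.
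\end{corollary}

\subsection{Sufficiency}\label{sec:4.1}

We go through the tree twice. On the way from the root to the leaves we use the fact that the law of $B$ determines the law of $A$, and on the way back we use the converse. In both propositions, $Y_j=X_{j,(r)}$ and $Y_S=(Y_j,\,j\in S)$ for $S\subseteq V$.

\begin{proposition}\label{down}
If \cnd{I}{r} holds and \cnd{R}{v} holds for all $v\ne r$, then \cnd{M}{r} holds.
\end{proposition}

\begin{proof}
Call a vertex $v$ \emph{free} if $Y_v$ is independent of $Y_{V\setminus\{v\}}$. Factoring out one variable at a time, we see that if all the vertices of a set $S$ are free, then the $Y_j$, $j\in S$, are mutually independent and $Y_S$ is independent of $Y_{V\setminus S}$. So it suffices to show that every vertex is free. We use induction on the distance from $r$. The root is free by \cnd{I}{r}.

Let $v\ne r$ and $u=\mathfrak p_r(v)$, and assume that all the vertices of the path $\pi$ from $r$ to $u$ are free. Define $A,B,U,W$ by \eqref{edge}, and let $Z'=Y_{V\setminus(\pi\cup\{v\})}$. By \eqref{path}, $A$ is a constant multiple of $Y_v$, $B$ is a function of $Y_\pi$, and $Z'$ is a subvector of $Z$. Since $Y_\pi$ is independent of $(Y_v,Z')$, the variable $B$ is independent of $(A,Z')$. By \cnd{R}{v} and \eqref{dict}, $\E(W|U,Z')$ is a finite constant. Corollary~\ref{upgrade} now shows that $Y_v$ is independent of $Z'$. Therefore $Y_\pi$, $Y_v$ and $Z'$ are mutually independent, and $v$ is free.
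\end{proof}

\begin{proposition}\label{up}
If \cnd{M}{r} holds and \cnd{R}{\ell} holds for all leaves $\ell\ne r$, then \cnd{R}{v} holds for all $v\ne r$, and \cnd{I}{u} holds for every vertex $u$ which has a child in $T_r$.
\end{proposition}

\begin{proof}
Let $v$ be a child of $u$ in $T_r$, and suppose that \cnd{R}{v} holds. Use the notation \eqref{edge}. The vertex $v$ is not on the path from $r$ to $u$. Hence, by \eqref{path}, $A$ is a constant multiple of $Y_v$, while $(B,Z)$ is a function of $Y_{V\setminus\{v\}}$. By \cnd{M}{r}, $A$ is independent of $(B,Z)$. From \eqref{dict} and Corollary~\ref{upgrade} we conclude that $A$, $B$ and $Z$ are mutually independent, so \cnd{I}{u} holds. If $u\ne r$, then Lemma~\ref{two}, applied to $u$ and $r$, gives \cnd{R}{u}.

The vertices without children are the leaves $\ell\ne r$, so the result follows by induction from the leaves towards the root.
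\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
Assume (a) and (b), and let $\X$ be non-degenerate and satisfy the conditions prescribed by the triple. Choose $r\in\mathcal M$ if $\mathcal M\ne\emptyset$, and $r\in\cI$ otherwise. By Lemma~\ref{two}, \cnd{R}{v} holds for $v\in\cI\setminus\{r\}$, and thus for all $v\in\cR\setminus\{r\}$. If $\mathcal M=\emptyset$, then $\cR=V$ by (b), and Proposition~\ref{down} gives \cnd{M}{r}. So in every case \cnd{M}{r} holds, and \cnd{R}{\ell} holds for all leaves $\ell\ne r$. By Proposition~\ref{up}, \cnd{R}{v} holds for all $v\ne r$.

Next, there is a vertex $l\ne r$ for which \cnd{I}{l} holds. This is clear if $\cI$ has two or more elements. Otherwise, by (a), some vertex is at distance $2$ from $r$, and by Proposition~\ref{up} we can take its parent as $l$. Theorem~\ref{poly} with $H=H_T$ and $k=r$ completes the proof.
\end{proof}

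\subsection{Necessity}\label{sec:4.2}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
Let $f$ be the density of some law $\mathrm{TK}(\mathbf a,\mathbf C)$. All tree-Kummer densities are real analytic on $(0,\infty)^p$. Hence a continuous density which is proportional to $f$ on a nonempty open set, but not everywhere, is not tree-Kummer. There are three cases to consider.

\emph{Case 1: {\rm(b)} fails.} Then there is a vertex $v\notin\cR$, and if $\mathcal M\ne\emptyset$ we may take it to be a leaf. Let $\psi\ge0$ be a nonzero smooth function supported in $[1,2]$, and let $\X$ have density proportional to $f(\mathbf x)\{1+\psi(x_v)\}$. This law is not tree-Kummer. For $i\ne v$ the conditional law of $X_i$ given $\X_{-i}$ is the same as under $f$, so \cnd{I}{i} and \cnd{R}{i} hold. If $v$ is a leaf and $r\ne v$, then $x_v=x_{v,(r)}$. The density of $\Phi_r(\X)$ is therefore still a product, and \cnd{M}{r} holds.

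\emph{Case 2: $\cI=\emptyset$.} Let $\psi$ be a nonzero smooth function supported in $[1,2]$ with $\int\psi(x)\,dx=\int x\psi(x)\,dx=0$. For small $\varepsilon>0$,
$$
f(\mathbf x)+\varepsilon\prod_{i\in V}\psi(x_i)
$$
is a positive density which is not tree-Kummer. For every $v$, it gives the same law of $\X_{-v}$ and the same function $\E(X_v|\X_{-v})$ as $f$ does. Since $X_{v,(v)}/X_v$ is a function of $\X_{-v}$, condition \cnd{R}{v} holds for all $v$.

\emph{Case 3: $\cI=\{r\}$ and $r$ is adjacent to all the other vertices.} We construct a discrete non-degenerate $\X$ satisfying \cnd{M}{r} and \cnd{R}{v} for all $v\ne r$. Let $Y$ take the values $2^{-j}$, $j\ge0$, with probabilities
$$
q_j\propto2^{-j}\prod_{i=1}^j(1-2^{-i})^{-1}.
$$
Since $(1-2^{-j})q_j=q_{j-1}/2$ for $j\ge1$, we have $\E Y^n-\E Y^{n+1}=2^{-n-1}\E Y^n$.

Fix $\kappa>0$ and let $B=\kappa Y$, so that $b_{n+1}/b_n=\kappa(1-2^{-n-1})$, where $b_n=\E B^n$. For $k\ge0$ put
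$$
\alpha_k=2^{k+1}-1,\qquad t_k=\frac{\alpha_k}{1+\alpha_k},\qquad m=\alpha_0+\kappa t_0.
$$
Define positive numbers $w_k$, up to a common factor, by
\begin{equation}\label{wk}
(\alpha_k+\kappa t_k-m)\,w_k=\frac\kappa2\,t_{k-1}w_{k-1},\qquad k\ge1.
\end{equation}
The coefficient on the left is at least $2^{k+1}-2$, so $\sum_k\alpha_kw_k<\infty$. Normalize the $w_k$ to sum to $1$, and let $A$ be independent of $B$ with $\Pb(A=\alpha_k)=w_k$. Computing as in \eqref{mom}, we get for all $n\ge0$
\begin{align*}
\frac{\E\,(W-m)U^n}{b_n}&=\E\frac{A-m}{(1+A)^n}+\kappa(1-2^{-n-1})\,\E\frac{A}{(1+A)^{n+1}}\\
&=\sum_{k\ge0}(\alpha_k+\kappa t_k-m)\,w_k\,2^{-n(k+1)}-\frac\kappa2\sum_{k\ge0}t_kw_k\,2^{-n(k+2)}=0.
\end{align*}
The last equality holds by \eqref{wk}, because the term $k=0$ of the first sum vanishes. As $U$ is bounded, it follows that $\E(W|U)=m$. Denote the law of $A$ by $\nu_\kappa$.

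Now take independent variables $Y_r=Y$ and $Y_v$, $v\ne r$, such that $c_{r,v}Y_v/c_r$ has the law $\nu_\kappa$ with $\kappa=c_{r,v}/c_v$. Let $\X=\Phi_r^{-1}(Y_i,\,i\in V)$. Then \cnd{M}{r} holds. For each $v\ne r$, the pair $(A,B)$ defined by \eqref{edge} with $u=r$ has the law just constructed and is independent of $Z$. Hence \cnd{R}{v} holds by \eqref{dict}.
\end{proof}

\begin{remark}
In Case 2 one can take $\psi$ orthogonal to $1,x,\ldots,x^N$. Then the first $N$ conditional moments of $X_{v,(v)}$ given $\X_{-v}$ are constant at every vertex. So no finite number of such conditions can replace the one independence that remains in Corollary~\ref{cor}(iii).
\end{remark}

Let us see what Theorem~\ref{main} says for the two trees considered in \cite{PW16}. In both examples all the $c_i$ and $c_{i,j}$ are equal to $1$, and $\X$ is non-degenerate.

\begin{example}
Let $T$ be the chain 1--2--3. Suppose that
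$$
X_1(1+X_2(1+X_3)),\qquad X_2(1+X_3),\qquad X_3
$$
are independent, and that the single regression
$$
\E\{X_3(1+X_2(1+X_1))\,|\,X_1,X_2\}
$$
is a finite constant. Then $\X$ has density proportional to
$$
x_1^{a_1-1}x_2^{a_2-1}x_3^{a_3-1}e^{-c(x_1+x_2+x_3+x_1x_2+x_2x_3+x_1x_2x_3)}.
$$
If $\E\{X_2(1+X_1)(1+X_3)\,|\,X_1,X_3\}$ is a finite constant too, then it is enough to assume that the first of the three variables is independent of $(X_2,X_3)$. On the other hand, \cnd{M}{2} together with \cnd{R}{1} and \cnd{R}{3} does not characterize this law.
\end{example}

\begin{example}
Let $T$ be the daisy with center $4$ and leaves $1,2,3$. If $\Phi_1(\X)$ has independent components and
$$
\E\{X_2(1+X_4(1+X_1)(1+X_3))\,|\,\X_{-2}\},\qquad\E\{X_3(1+X_4(1+X_1)(1+X_2))\,|\,\X_{-3}\}
$$
are finite constants, then $\X$ is tree-Kummer. Neither regression can be omitted, even if \cnd{M}{v} is assumed at the three other vertices.
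\end{example}

\section{Concluding remarks}\label{sec:5}

Theorem~\ref{main} settles the problem for trees. In its exceptional case, a star with independence assumed only at the center $r$, Proposition~\ref{down} and Theorem~\ref{unique} still show that the law of $\X$ is determined by the law of $X_{r,(r)}$ and the regression constants.

Beyond trees our answer is less complete. The stars show that the two independences in Theorem~\ref{poly} cannot in general be reduced to one. We have not determined for which polynomials $H$, other than the $H_T$, one independence is enough.

It is natural to ask whether Theorem~\ref{main} has counterparts for the MY property on trees \cite{MW04} and for the tree beta models of \cite{GSW26}. A first step would be an analogue of Theorem~\ref{unique} for the corresponding bivariate maps.

\end{document}
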